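\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[unicode]{hyperref}

\def\es{\varnothing}
\def\om{\omega}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathscr{U}}
\def\cont{\mathfrak{c}}
\def\cl#1{\overline{#1}}
\def\supp{\operatorname{supp}}
\def\spn{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Subgroups of locally convex spaces]{Metrizable, Fr\'echet--Urysohn, and Ascoli\\ subgroups of locally convex spaces}
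\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiderman, Reznichenko, and Sipacheva proved that the $\varkappa$-Fr\'echet--Urysohn subgroups and the Baire subgroups of a normed space with the weak topology are locally finite-dimensional. We show that a complete locally convex space has this property if and only if it contains no copy of $\R^\om$, and that every locally convex space with a continuous norm has it. In both cases all sequentially Ascoli subgroups, in particular all subgroups that are $k$-spaces, have finite-dimensional linear span.

We also prove that, in an arbitrary locally convex space, all metrizable (Fr\'echet--Urysohn) subgroups are locally finite-dimensional if and only if all metrizable (Fr\'echet--Urysohn) linear subspaces are finite-dimensional. Examples constructed in ZFC show that this equivalence fails without local convexity, that it fails for the $\varkappa$-Fr\'echet--Urysohn and Baire properties, and that completeness above cannot be weakened to quasi-completeness. Finally, we find all spaces $X$ for which the theorem of the same authors on the free spaces $L_p(X)$ and $V(X)$ extends to every intermediate vector topology.
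\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Sequences and compact sets rarely determine a weak topology. An infinite-dimensional Banach space with the weak topology is not a $k$-space \cite{SW}, and it is not even an Ascoli space \cite{GKP}. Gabriyelyan \cite{Gab17} extended the latter result to all Fr\'echet spaces other than $\R^\om$ and to weak$^*$ duals of metrizable barrelled spaces. These theorems concern the whole space. Additive subgroups are harder to handle, because they need not admit multiplication by small scalars.

We write TVS for topological vector space and LCS for locally convex space. By $V_w$ we denote an LCS $V$ with the weak topology, and by $V'_{w^*}$ its dual with the weak$^*$ topology. Three properties of a topological space $Z$ will be used.
\begin{itemize}
\item $Z$ is \emph{Fr\'echet--Urysohn} if each point of the closure of a set $A\subset Z$ is the limit of a sequence in $A$.
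\item $Z$ is \emph{$\varkappa$-Fr\'echet--Urysohn} if this holds for all open sets $A$.
\item $Z$ is \emph{sequentially Ascoli} if every sequence of continuous real functions on $Z$ that tends to zero uniformly on compact sets is equicontinuous (see \cite{Gab20}).
\end{itemize}
Each property implies the next one; for the second implication see \cite[Theorem~2.5]{Gab19}. By Ascoli's theorem, all $k$-spaces, and hence all sequential spaces, are sequentially Ascoli as well.

A subgroup of a TVS is \emph{locally finite-dimensional} if its intersection with some finite-dimensional linear subspace is open in it. Leiderman, Reznichenko, and Sipacheva \cite{LRS} proved that this is the case for all $\varkappa$-Fr\'echet--Urysohn subgroups and all Baire subgroups of $E_w$ for a normed space $E$, of $E'_{w^*}$ for a Banach space $E$, and of the free spaces $L_b(X)$, $L_p(X)$, $L(X)$, and $V(X)$. They raised the general problem of describing the TVS whose metrizable, Fr\'echet--Urysohn, or Baire subgroups or linear subspaces are small in this sense \cite[Question~1]{LRS}, and they left two specific questions open.

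\begin{question}[{\cite[Question~2]{LRS}}]\label{q1}
Suppose that an LCS $V$ has a continuous norm. Must the $\varkappa$-Fr\'echet--Urysohn (or at least the metrizable) subgroups of $V_w$ be locally finite-dimensional? Must its $\varkappa$-Fr\'echet--Urysohn linear subspaces be finite-dimensional?
\end{question}

\begin{question}[{\cite[Question~3]{LRS}}]\label{q2}
Must the $\varkappa$-Fr\'echet--Urysohn subgroups be locally finite-dimensional for every vector topology between those of $L_p(X)$ and $V(X)$?
\end{question}

The closest other work is that of Maksimov and Reznichenko \cite{MR}, which deals with linear subspaces. They study the classes $\mathscr D_M$ and $\mathscr D_{FU}$ of TVS without infinite-dimensional metrizable, respectively Fr\'echet--Urysohn, linear subspaces. They characterize the linear subspaces of $\R^X$ belonging to $\mathscr D_M$, show that the equality $\mathscr D_M=\mathscr D_{FU}$ is independent of ZFC, and prove that $V_w\in\mathscr D_{FU}$ whenever $V$ has a continuous norm.

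Call a subgroup \emph{finite-dimensional} if its linear span is. Our results are the following.
\begin{enumerate}
\item[(1)] If an LCS $V$ has a continuous norm, then every sequentially Ascoli or Baire subgroup of $V_w$ is finite-dimensional. Thus, the answer to Question~\ref{q1} is positive. The same conclusion holds for $L_p(X)$, for $L_b(X)$, and for the weak$^*$ dual of any Fr\'echet space (Theorem~\ref{th:norm} and Corollary~\ref{cor:dual}).
\item[(2)] For a complete LCS $V$, all sequentially Ascoli or Baire subgroups of $V_w$ are finite-dimensional if and only if $V$ contains no copy of $\R^\om$ (Corollary~\ref{cor:complete}).
\item[(3)] An arbitrary LCS belongs to $\mathscr D_M$ (to $\mathscr D_{FU}$) if and only if all of its metrizable (Fr\'echet--Urysohn) subgroups are locally finite-dimensional (Theorem~\ref{th:transfer} and Corollary~\ref{cor:transfer}).
\item[(4)] The hypotheses in (2) and (3) are essential. Statement (3) is false for general TVS (Theorem~\ref{th:nonconvex}). There is a Montel space $V=V_w$ which has an infinite-dimensional $\varkappa$-Fr\'echet--Urysohn Baire subgroup, although all of its sequentially Ascoli or Baire linear subspaces are finite-dimensional (Theorem~\ref{th:montel}). Hence (2) is false for quasi-complete spaces, and (3) has no analogue for the $\varkappa$-Fr\'echet--Urysohn and Baire properties.
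\item[(5)] The answer to Question~\ref{q2} is positive for $X$ if and only if every functionally bounded subset of $X$ is finite (Theorem~\ref{th:free}). In particular, it is negative for every infinite compact space.
\end{enumerate}

By (3), the subgroup and subspace versions of the general problem of \cite{LRS} coincide for the metrizable and Fr\'echet--Urysohn properties in all LCS. We do not obtain an intrinsic description of $\mathscr D_{FU}$, which is asked for in \cite{MR}.

The criterion of \cite[Theorem~4.4]{LRS} requires a norm with precompact balls. To prove (1) and (2), we replace precompactness by Lemma~\ref{l:rigid}, which rests on the structure of closed subgroups of $\R^n$. The key to (3) is Dirichlet's theorem on simultaneous approximation.

\section{Preliminaries}\label{s:prelim}

Topological spaces are Tychonoff, and vector spaces are real. The symbol $\om$ stands for the set of nonnegative integers and $\cont$ for the cardinality of the continuum. A \emph{copy} of $\R^\om$ is a linear subspace topologically isomorphic to $\R^\om$. For linear subspaces, being locally finite-dimensional is the same as being finite-dimensional, since neighborhoods of zero are absorbing.

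For standard facts on LCS we refer to \cite{Jarchow}. An LCS is \emph{barrelled} if all lower semicontinuous seminorms on it are continuous. It is \emph{quasibarrelled} if this is true for those lower semicontinuous seminorms which are bounded on bounded sets. A \emph{Montel space} is a barrelled space whose bounded sets are relatively compact; such a space is reflexive and quasi-complete.

We say that an LCS $V$ is \emph{weak} if $V=V_w$. Linear subspaces of a weak LCS are weak, and the completion of a weak LCS is topologically isomorphic to $\R^I$ for some set $I$.

We use two results on convergence in topological groups.

\begin{theorem}[Nyikos \cite{Nyikos}]\label{th:nyikos}
Let $(A_n)_{n\in\om}$ be a decreasing sequence of subsets of a Fr\'echet--Urysohn topological group, each having the identity in its closure. Then there are $x_n\in A_n$ converging to the identity.
\end{theorem}

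\begin{proposition}[{\cite[Proposition~2.9]{LRS}}]\label{p:absorb}
Let $(F_n)_{n\in\om}$ be an increasing sequence of closed subsets of a $\varkappa$-Fr\'echet--Urysohn topological group. If each convergent sequence lies in one of the sets $F_n$, then one of these sets is a neighborhood of the identity.
\end{proposition}

For a space $X$, let $E(X)$ be the vector space with Hamel basis $X$. The \emph{support} of a vector is the finite set of points of $X$ occurring in it, and $E_n(X)$ is the set of vectors whose support has at most $n$ points. The spaces $V(X)$ and $L(X)$ are $E(X)$ with the finest vector topology and the finest locally convex topology, respectively, for which $X\to E(X)$ is continuous. The weak LCS $L_p(X)$ and $L_b(X)$ are $E(X)$ with the topologies generated by the linear extensions of all continuous functions and of all bounded continuous functions on $X$, respectively. In the order $L_b(X)$, $L_p(X)$, $L(X)$, $V(X)$, the topologies increase. A set $A\subset X$ is \emph{functionally bounded} if every continuous real function on $X$ is bounded on $A$.

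\begin{proposition}[{\cite[Proposition~6.1 and Lemmas~6.3, 7.1, and~7.5]{LRS}}]\label{p:free}
Let $X$ be any space.
\begin{enumerate}
\item[\rm(i)] The $\ell_1$-norm of the coefficients is lower semicontinuous on $L_b(X)$ and bounded on its bounded subsets.
\item[\rm(ii)] The sets $E_n(X)$ are closed in $L_b(X)$.
\item[\rm(iii)] For any vector topology on $E(X)$, a subgroup $G$ is locally finite-dimensional if some $G\cap E_n(X)$ has nonempty interior in $G$.
\item[\rm(iv)] The union of the supports of the elements of a bounded subset of $L_p(X)$ is functionally bounded in $X$.
\end{enumerate}
\end{proposition}

\section{A criterion for finite dimensionality}\label{s:criterion}

The seminorm in the following lemma is not assumed to be related to the topology. The first and last steps of the proof are taken from \cite[Proposition~4.1 and Lemma~3.3]{LRS}.

\begin{lemma}\label{l:rigid}
Let $G$ be a subgroup of a weak LCS, and let $q$ be a seminorm on $W=\spn G$. If $q$ is bounded on a neighborhood of zero in $G$, then $\ker q$ has finite codimension in $W$.
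\end{lemma}

\begin{proof}
There are a linear map $T\colon W\to\R^n$ and a constant $C$ such that $q(g)\le C$ for all $g\in G$ with $|Tg|\le1$. Applying this to $mg$, where $m$ is a positive integer, we obtain
\begin{equation}\label{eq:rigid}
q(g)\le C/m\quad\text{whenever $g\in G$ and $|Tg|\le 1/m$.}
\end{equation}
Let $Y$ be the completion of the normed space $W/\ker q$, and let $j\colon W\to Y$ be the natural map. By \eqref{eq:rigid}, the rule $Tg\mapsto jg$ defines a continuous homomorphism $T(G)\to Y$. It extends to a continuous homomorphism $\psi\colon\cl{T(G)}\to Y$.

Every closed subgroup of $\R^n$ is the sum of a linear subspace and a finitely generated group \cite[Ch.~VII, \S1]{Bourbaki}. Thus,
\[
\cl{T(G)}=\R v_1+\dots+\R v_k+\Z v_{k+1}+\dots+\Z v_l
\]
for some vectors $v_i$. For $i\le k$, the equality $\psi(tv_i)=t\psi(v_i)$ holds for rational $t$ by additivity and for real $t$ by continuity. Consequently, $j(G)$ lies in the span of $\psi(v_1),\dots,\psi(v_l)$, and so does $j(W)$.
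\end{proof}

\begin{remark}\label{r:lfd}
A locally finite-dimensional subgroup $G$ of a weak LCS is finite-dimensional. Indeed, if $E\subset\spn G$ is a finite-dimensional subspace and $G\cap E$ is open in $G$, then Lemma~\ref{l:rigid} applies to any seminorm with kernel $E$.
\end{remark}

Testing the Ascoli property on null sequences of linear functionals, as we do next, is an idea from \cite{Gab17}.

\begin{theorem}\label{th:span}
Let $G$ be a subgroup of a weak LCS, and let $q$ be a lower semicontinuous seminorm on $W=\spn G$. Suppose that either
\begin{enumerate}
\item[\rm(a)] $G$ is Baire, or
\item[\rm(b)] $G$ is sequentially Ascoli and $q$ is bounded on compact subsets of $G$.
\end{enumerate}
Then $\ker q$ has finite codimension in $W$, and $q$ is continuous on $W$. In particular, the span of a Baire subgroup is barrelled, and the span of a sequentially Ascoli subgroup is quasibarrelled.
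\end{theorem}

\begin{proof}
In case (a), one of the closed sets $\{g\in G:q(g)\le n\}$ contains a nonempty open subset $U$ of $G$. Then $q\le2n$ on $U-U$, and Lemma~\ref{l:rigid} applies.

In case (b), let $A=\{f\in W':|f|\le q\}$. By the bipolar theorem, $q=\sup_{f\in A}|f|$. If $\ker q$ has infinite codimension, then $A$ contains a linearly independent sequence $(f_n)_{n\ge1}$. The functions $f_n/n$ tend to zero uniformly on compact subsets of $G$ and are therefore equicontinuous on $G$. Hence the seminorm $\sup_n|f_n|/n\le q$ is bounded on a neighborhood of zero in $G$. By Lemma~\ref{l:rigid}, $\bigcap_n\ker f_n$ has finite codimension, which contradicts linear independence.

In both cases, $\ker q$ is a closed subspace of finite codimension. Thus, $q$ factors through a finite-dimensional Hausdorff quotient of $W$ and is continuous.
\end{proof}

\begin{theorem}\label{th:criterion}
Suppose that a weak LCS $V$ admits a norm whose balls are closed in $V$. Then every Baire subgroup of $V$ is finite-dimensional. If, in addition, all convergent sequences in $V$ are norm-bounded, then every sequentially Ascoli subgroup of $V$ is finite-dimensional.
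\end{theorem}

\begin{proof}
Under the additional assumption, the norm is bounded on each bounded set $B\subset V$. Otherwise we could take $x_n\in B$ with $\|x_n\|\ge n^2$, and $(x_n/n)$ would be a null sequence that is not norm-bounded. Both assertions now follow from Theorem~\ref{th:span}, because the kernel of a norm is trivial.
\end{proof}

\section{Locally convex spaces with the weak\\ and weak$^*$ topologies}\label{s:weak}

\begin{theorem}\label{th:norm}
Every sequentially Ascoli or Baire subgroup is finite-dimensional in each of the following spaces:
\begin{enumerate}
\item[\rm(i)] $V_w$, where $V$ is an LCS with a continuous norm;
\item[\rm(ii)] $L_b(X)$ and $L_p(X)$, where $X$ is any space.
\end{enumerate}
\end{theorem}

\begin{proof}
The balls of a continuous norm are closed and convex, hence weakly closed. Weakly convergent sequences are bounded in $V$ by Mackey's theorem, hence norm-bounded. So Theorem~\ref{th:criterion} gives (i). By Proposition~\ref{p:free}(i), it also applies to $L_b(X)$ and to the finer weak topology of $L_p(X)$.
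\end{proof}

To treat spaces without continuous norms, and to cover weak and weak$^*$ topologies simultaneously, we use the following notion.

\begin{definition}
Let $V$ be a weak LCS. A locally convex topology $\tau$ on $V$ is \emph{admissible} if it is finer than the topology of $V$ and is generated by seminorms that are lower semicontinuous on $V$ and bounded on bounded subsets of $V$.
\end{definition}

As in the preceding proof, the original topology of any LCS $V$ is admissible for $V_w$. If $E$ is barrelled, then weak$^*$ bounded subsets of $E'$ are equicontinuous, so the strong topology is admissible for $E'_{w^*}$.

\begin{proposition}\label{p:product}
Let $G$ be a sequentially Ascoli or Baire subgroup of a weak LCS $V$, and let $\tau$ be an admissible topology. Then $\tau$ agrees with the topology of $V$ on $\spn G$. The closure of $\spn G$ in the completion of $(V,\tau)$ is topologically isomorphic to $\R^I$ for some set $I$.
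\end{proposition}

\begin{proof}
By Theorem~\ref{th:span}, the seminorms generating $\tau$ are continuous on $\spn G$ in the topology of $V$. Hence the closure in question is the completion of a weak LCS.
\end{proof}

\begin{theorem}\label{th:complete}
For a weak LCS $V$ with a complete admissible topology $\tau$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] every sequentially Ascoli or Baire subgroup of $V$ is finite-dimensional;
\item[\rm(ii)] $V$ contains no copy of $\R^\om$;
\item[\rm(iii)] $(V,\tau)$ contains no copy of $\R^\om$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\R^\om$ is Baire, (i) implies (ii).

Let $R$ be a copy of $\R^\om$ in $(V,\tau)$. The restrictions of the elements of $V'$ form a linear subspace of $R'$ which separates the points of $R$. As $R$ is the full algebraic dual of $R'$, this subspace is all of $R'$. Hence $V$ induces the same topology on $R$ as $\tau$ does. Thus, (ii) implies (iii).

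If (i) fails, then by Proposition~\ref{p:product} the complete space $(V,\tau)$ contains $\R^I$ for an infinite set $I$, so (iii) fails.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $V$ be a complete LCS. If $V$ contains no copy of $\R^\om$, then every sequentially Ascoli or Baire subgroup of $V_w$ is finite-dimensional. Otherwise, $V_w$ has an infinite-dimensional completely metrizable linear subspace.
\end{corollary}

A Fr\'echet space contains no copy of $\R^\om$ exactly when it has a continuous norm \cite{BP}. So, for Fr\'echet spaces, the hypothesis of Theorem~\ref{th:norm}(i) is also necessary.

\begin{corollary}\label{cor:dual}
If $E$ is a Fr\'echet space, then every sequentially Ascoli or Baire subgroup of $E'_{w^*}$ is finite-dimensional.
\end{corollary}

\begin{proof}
The strong topology of $E'$ is complete and admissible. Suppose that $f_n$, $n\in\om$, are the unit vectors of a copy of $\R^\om$ in $E'_{w^*}$. A continuous linear functional on $\R^\om$ vanishes on almost all unit vectors, so $E=\bigcup_n\ker f_n$. This contradicts the Baire theorem, and Theorem~\ref{th:complete} applies.
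\end{proof}

\section{Metrizable and Fr\'echet--Urysohn subgroups\\ of arbitrary locally convex spaces}\label{s:transfer}

The topologies in this section need not be weak. The second half of the next proof adapts the known argument showing that a null sequence in a Fr\'echet--Urysohn TVS has a Mackey null subsequence.

\begin{lemma}\label{l:fast}
Let $G$ be a Fr\'echet--Urysohn subgroup of a TVS which is not locally finite-dimensional. Then $G$ contains a linearly independent sequence $(g_n)_{n\in\om}$ with $4^ng_n\to0$.
\end{lemma}

\begin{proof}
For any finite-dimensional subspace $E$, the subgroup $G\cap E$ is not open in $G$, so $G\setminus E$ contains a null sequence. Suppose that every null sequence in $G$ has finite-dimensional span. Starting from $E_0=\{0\}$, choose null sequences $S_k\subset G\setminus E_k$ and finite-dimensional spaces $E_{k+1}=E_k+\spn S_k$. Theorem~\ref{th:nyikos}, applied to the sets $\bigcup_{k\ge n}S_k$, gives a null sequence meeting infinitely many of the sets $E_{k+1}\setminus E_k$. Its span is infinite-dimensional, a contradiction.

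Thus, $G$ contains a linearly independent null sequence $(x_i)_{i\in\om}$. Applying Theorem~\ref{th:nyikos} to the sets $\{4^kx_i:k,i\ge n\}$, we find $k_n,i_n\ge n$ with $4^{k_n}x_{i_n}\to0$. After passing to a subsequence, the $i_n$ are distinct and still $k_n\ge n$. Put $g_n=x_{i_n}$. Then $4^ng_n=4^{n-k_n}(4^{k_n}x_{i_n})\to0$.
\end{proof}

\begin{proposition}\label{p:recurrent}
Let $H$ be a subgroup of a TVS $W$, and let $K\subset W$ be a bounded balanced set. Suppose that for each $\ep>0$ there is a positive integer $M(\ep)$ with the following property:
\begin{equation}\label{eq:dirichlet}
\text{for each $x\in W$, there is $m\in\{1,\dots,M(\ep)\}$ with $mx\in H+\ep K$.}
\end{equation}
If $H$ is Fr\'echet--Urysohn or metrizable, then so is $W$.
\end{proposition}

\begin{proof}
Suppose that $H$ is Fr\'echet--Urysohn. Let $A\subset W$ and $0\in\cl A$. Consider the decreasing sequence of sets
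\[
C_k=H\cap\bigcup_{m\ge1}\Bigl(mA+\frac1kK\Bigr),\qquad k\ge1,
\]
where $m$ runs over the positive integers. We claim that $0\in\cl{C_k}$. Given a balanced neighborhood $U$ of zero in $W$, take $\ep\le1/k$ with $\ep K\subset U$, and take $a\in A\cap M(\ep)^{-1}U$. By \eqref{eq:dirichlet}, $ma=h+\ep z$ for some $m\le M(\ep)$, $h\in H$, and $z\in K$. Then $h\in C_k\cap(U+U)$, which proves the claim.

By Theorem~\ref{th:nyikos}, there is a null sequence $h_k=m_ka_k+z_k/k$ with $m_k\ge1$, $a_k\in A$, and $z_k\in K$. Since $K$ is bounded, $m_ka_k\to0$, and therefore $a_k\to0$. Thus, $W$ is Fr\'echet--Urysohn.

Now suppose that $H$ is metrizable. Choose decreasing balanced neighborhoods $U_k$ of zero in $W$ for which the sets $H_k=(U_k+U_k)\cap H$ form a base at zero in $H$. Take $\ep_k\le1/k$ with $\ep_kK\subset U_k$, and put $N_k=M(\ep_k)^{-1}U_k$. As above, each $x\in N_k$ satisfies $mx\in H_k+\ep_kK$ for some $m\ge1$. If $U$ is a balanced neighborhood of zero, then $H_k\subset U$ and $\ep_kK\subset U$ for large $k$, whence $N_k\subset U+U$. So $W$ is first-countable and hence metrizable.
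\end{proof}

\begin{theorem}\label{th:transfer}
Let $G$ be a Fr\'echet--Urysohn subgroup of an LCS which is not locally finite-dimensional. Then $\spn G$ contains an infinite-dimensional Fr\'echet--Urysohn linear subspace $W$. If $G$ is metrizable, then $W$ can be chosen metrizable.
\end{theorem}

\begin{proof}
Take $(g_n)$ from Lemma~\ref{l:fast}. Let $H$ be the group generated by this sequence, let $W=\spn H$, and let $K$ be the set of all finite sums $\sum_nt_ng_n$ with $|t_n|\le2^n$. The set $K$ is balanced. It is bounded, because
\[
p\Bigl(\sum_nt_ng_n\Bigr)\le\sum_n2^{-n}p(4^ng_n)\le2\sup_np(4^ng_n)<\infty
\]
for each such sum and each continuous seminorm $p$.

We verify \eqref{eq:dirichlet}. Given $\ep>0$, choose positive integers $N$ and $Q$ with $2^N\ge1/\ep$ and $Q\ge1/\ep$, and put $M(\ep)=Q^N$. Let $x=\sum_nt_ng_n\in W$. By Dirichlet's theorem, there is an $m\in\{1,\dots,Q^N\}$ such that each of the numbers $mt_0,\dots,mt_{N-1}$ is within $1/Q\le\ep$ of an integer. For $n\ge N$, the number $mt_n$ is within $1/2\le\ep2^n$ of an integer. Rounding all coefficients of $mx$ to nearest integers, we obtain an $h\in H$ with $mx-h\in\ep K$.

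The subgroup $H$ of $G$ is Fr\'echet--Urysohn, and it is metrizable if $G$ is. Proposition~\ref{p:recurrent} completes the proof.
\end{proof}

\begin{corollary}\label{cor:transfer}
An LCS belongs to $\mathscr D_M$ if and only if all of its metrizable subgroups are locally finite-dimensional. It belongs to $\mathscr D_{FU}$ if and only if all of its Fr\'echet--Urysohn subgroups are locally finite-dimensional.
\end{corollary}

Consequently, the results of \cite{MR} on membership of LCS in these classes hold for subgroups too. For example, by \cite[Section~3]{MR} and Remark~\ref{r:lfd}, a linear subspace of $\R^X$ has an infinite-dimensional metrizable subgroup if and only if it contains a sequence of nonzero functions almost all of which vanish at any given point of $X$.

\section{Spaces with large subgroups\\ and no large linear subspaces}\label{s:examples}

We first show that Theorem~\ref{th:transfer} does not extend to all TVS. We use the following fact of linear algebra: a linear space of real functions of dimension at least $d$ projects onto $\R^D$ for some $d$-element subset $D$ of the domain.

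\begin{theorem}\label{th:nonconvex}
There is a TVS $V$ with a separable completely metrizable subgroup that is not locally finite-dimensional, such that every $\varkappa$-Fr\'echet--Urysohn or Baire linear subspace of $V$ is finite-dimensional.
\end{theorem}

\begin{proof}
Consider the closed subgroup
\[
G=\{x\in c_0:2^jx(j)\in\Z\text{ for all }j\in\om\}
\]
of the Banach space $c_0$. It is not locally finite-dimensional, since it contains the null sequence $(2^{-j}e_j)$, where the $e_j$ are the unit vectors. Let $\Gamma$ be the closed unit ball of $G$, and let $V=\spn\Gamma=\spn G$. For a sequence $\delta=(\delta_k)$ of positive numbers, put
\[
N(\delta)=\bigcup_{m\ge1}\sum_{k<m}[-\delta_k,\delta_k]\cdot\Gamma .
\]
These sets are balanced and absorbing. Moreover, $N(\delta')+N(\delta')\subset N(\delta)$ for $\delta'_k=\min\{\delta_{2k},\delta_{2k+1}\}$. So they form a base at zero for a vector topology on $V$, which is clearly finer than the norm topology. If $g\in G$ and $\|g\|\le1/m\le\delta_0$ for an integer $m$, then $g=\frac1m(mg)\in N(\delta)$. Thus, $V$ induces the norm topology on $G$.

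The set $\Gamma_*=\prod_j(2^{-j}\Z\cap[-1,1])\supset\Gamma$ is compact in $\R^\om$. Hence so is the sum $K_n$ of $n$ copies of $[-n,n]\cdot\Gamma_*$. The sets $V\cap K_n$ are closed in $V$, increase, and cover $V$.

\smallskip\noindent
{\bf Claim 1.} {\it Every bounded set $B\subset V$ lies in some $K_n$.}

\begin{proof}[Proof of Claim 1]
Otherwise, take $x_n\in B\setminus K_{n^2}$ for $n\ge1$. Then $y_n=x_n/n\to0$ and $y_n\notin K_n$. Put $D_0=\{0\}$. We choose $\delta_m\in(0,1]$ by induction so that the compact set $D_{m+1}=D_m+[-\delta_m,\delta_m]\cdot\Gamma_*$ contains no $y_n$. For $n>m$ this is automatic, because $D_{m+1}\subset K_{m+1}$. The finitely many remaining points lie outside the closed subset $D_m$ of $\R^\om$, so they lie outside $D_{m+1}$ if $\delta_m$ is small. Now $N(\delta)$ contains no $y_n$, a contradiction.
\end{proof}

Let $W$ be a $\varkappa$-Fr\'echet--Urysohn or Baire linear subspace of $V$. By Claim~1 and Proposition~\ref{p:absorb}, or by the Baire property, some $W\cap K_n$ has nonempty interior in $W$. Then $W\cap K_{2n}$ is a neighborhood of zero in $W$.

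The points of $\Gamma_*$ have rational coordinates. Therefore, the coordinates of any point of $K_{2n}$ span a vector space of dimension at most $2n$ over $\Q$. This property is preserved under multiplication by real scalars, so all points of $W$ have it. Hence $W$ cannot project onto $\R^D$ with $|D|=2n+1$, and $\dim W\le2n$.
\end{proof}

Our second example is an incomplete Montel space. The first such space was found by K\=omura \cite{Komura}. The main difficulty here is to produce a $\varkappa$-Fr\'echet--Urysohn Baire subgroup without producing a linear subspace with either property.

\begin{theorem}\label{th:montel}
There is a weak Montel space $V$ such that
\begin{enumerate}
\item[\rm(i)] $V$ has an infinite-dimensional subgroup which is both $\varkappa$-Fr\'echet--Urysohn and Baire;
\item[\rm(ii)] every sequentially Ascoli or Baire linear subspace of $V$ is finite-dimensional.
\end{enumerate}
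\end{theorem}

Fix a free ultrafilter $\U$ on $\om$. Let $S$ be the union of the disjoint finite sets
\[
S_j=\{0,1\}^j\times\{0,\dots,j\},\qquad j\in\om,
\]
which we call \emph{levels}. For a set $C$ disjoint from $S$, put $P_C=\Z^S\times\R^C$. The proof of the following lemma uses the classical argument showing that a free ultrafilter is nonmeager.

\begin{lemma}\label{l:tags}
Let $C$ be at most countable, let $O\subset P_C$ be an open set with $0\in\cl O$, let $Y\subset P_C$ be a nonmeager $G_\delta$-set, and let $t_n\in\Z^S$ for $n\in\om$. Then there are points $y_n\in P_C$ and a set $J\in\U$ such that
\begin{enumerate}
\item[\rm(a)] $y_0\in Y$ and $y_n\in O$ for $n\ge1$;
\item[\rm(b)] $\sum_ny_n(i)^2<\infty$ for each $i\in S\cup C$;
\item[\rm(c)] for each $n$, we have $y_n|S_j\in\{0,t_n|S_j\}$ for all $j\in J$, and $y_n|S_j=t_n|S_j$ for all sufficiently large $j\in J$.
\end{enumerate}
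\end{lemma}

\begin{proof}
The set $M=\{y\in\Z^S:\{j:y|S_j=0\}\in\U\}$ is a dense subgroup of $\Z^S$. Let us show that it is nonmeager. Given decreasing dense open sets $A_k\subset\Z^S$, we define two points of $\Z^S$ in stages, on finitely many new levels at each stage. At stage $k$, we extend the first point if $k$ is even, and the second if $k$ is odd, so that all of its further extensions lie in $A_k$. The other point is set equal to zero on the same levels. Both points belong to $\bigcap_kA_k$, and on each level at least one of them vanishes. So one of them is in $M$.

By the Kuratowski--Ulam theorem, $M\times\R^C$ is a dense nonmeager subgroup of $P_C$. It is nonmeager in every nonempty open set, since otherwise it would be covered by countably many translates of a meager set. As $Y$ is comeager in some nonempty open set, it meets every coset of $M\times\R^C$. Thus, there are $y_0\in Y$ and $J'\in\U$ with $y_0|S_j=t_0|S_j$ for $j\in J'$.

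Next, enumerate $C$ and choose by induction integers $0=l_0<l_1<\dots$ and points $z_k\in O$ with the following properties:
\begin{itemize}
\item $z_k$ vanishes on $S_j$ for $j<l_k$, and $|z_k(i)|<2^{-k}$ for the first $k$ elements $i$ of $C$;
\item $z_k$ remains in $O$ after any change on the levels $S_j$ with $j\ge l_{k+1}$.
\end{itemize}
This is possible because $0\in\cl O$ and $O$ is open. The union of the intervals $[l_k,l_{k+1})$ over the indices $k$ of one parity is a set $J''\in\U$. Let $k_1<k_2<\dots$ be the indices of the other parity. For $n\ge1$, let $y_n$ be obtained from $z_{k_n}$ by replacing its values on the levels $S_j$, $j\ge l_{k_n+1}$, by those of $t_n$. Then (a)--(c) hold with $J=J'\cap J''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:montel}]
As a vector space, $V$ is the direct sum $\bigoplus_{\al<\cont}Z_\al$, where each $Z_\al$ is a copy of $\ell_2$ with unit vectors $e_{\al n}$. For $x=(x_\al)\in V$, let $\supp x=\{\al:x_\al\ne0\}$. For finite $F\subset\cont$, let $V_F=\bigoplus_{\al\in F}Z_\al$, regarded as a Hilbert space.

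Since $\cont^\om=\cont$ and $\cont$ has uncountable cofinality, we can form two lists, with repetitions allowed:
\begin{itemize}
\item a list $(C_\al,O_\al,Y_\al)_{\al<\cont}$ of all triples $(C,O,Y)$ as in Lemma~\ref{l:tags} with $C\subset\cont$, such that $C_\al\subset\al$;
\item a list $(D_\xi,(\varphi_{\xi\al})_{\al\in D_\xi})_{\xi<\cont}$ of all pairs consisting of an at most countable set $D\subset\cont$ and a family of functionals $\varphi_\al\in Z_\al'$, $\al\in D$, such that $D_\xi\subset\xi$.
\end{itemize}
Choose distinct sequences $r_\al\in\{0,1\}^\om$ for $\al<\cont$. Let $t_{\al n}\in\Z^S$ be the characteristic function of $\{(r_\al|j,n):j\ge n\}$. Applying Lemma~\ref{l:tags} to $C_\al$, $O_\al$, $Y_\al$, and $(t_{\al n})_n$, we obtain points $y_{\al n}\in P_{C_\al}$ and a set $J_\al\in\U$.

For $i\in S\cup\cont$, define a linear functional $f_i$ on $V$ by setting, for $x\in Z_\al$,
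\[
f_i(x)=\begin{cases}
\sum_ny_{\al n}(i)\,x(n)&\text{if }i\in S\cup C_\al,\\
\varphi_{i\al}(x)&\text{if }i\in\cont\text{ and }\al\in D_i,\\
0&\text{otherwise.}
\end{cases}
\]
The cases do not overlap: $i\in C_\al$ implies $i<\al$, whereas $\al\in D_i$ implies $\al<i$. We give $V$ the weak topology generated by all $f_i$. By condition (b), each $f_i$ is norm-continuous on $V_F$. By the choice of the second list, every norm-continuous functional on $V_F$ is the restriction of some $f_i$. Hence $V$ is Hausdorff and induces on $V_F$ its usual weak topology. In particular, $e_{\al n}\to0$ as $n\to\infty$.

\smallskip\noindent
{\bf Claim 2.} {\it Every bounded set $B\subset V$ lies in some $V_F$ and is relatively compact.}

\begin{proof}[Proof of Claim 2]
If $B$ lies in no $V_F$, choose $x^k\in B$ and ordinals $\al_k\in\supp x^k\setminus\bigcup_{l<k}\supp x^l$ for $k\in\om$. Let $D=\bigcup_k\supp x^k$. Put $\varphi_\al=0$ for those $\al\in D$ that differ from all $\al_k$, and choose $\varphi_{\al_k}$ by induction so that $\sum_\al\varphi_\al(x^k_\al)=k$. Later choices do not affect this sum. Some $f_\xi$ agrees with $\varphi_\al$ on $Z_\al$ for all $\al\in D$, and it is unbounded on $B$, a contradiction. Finally, weakly bounded subsets of a Hilbert space are relatively weakly compact.
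\end{proof}

Let $G$ be the group generated by all $e_{\al n}$. It is infinite-dimensional.

\smallskip\noindent
{\bf Claim 3.} {\it The group $G$ is $\varkappa$-Fr\'echet--Urysohn and Baire.}

\begin{proof}[Proof of Claim 3]
The functionals $f_i$ identify $G$ with a topological subgroup of $P=\Z^S\times\R^\cont$. Let $\pi_C\colon P\to P_C$ denote the projection; then $\pi_{C_\al}(e_{\al n})=y_{\al n}$. By condition (a), $\pi_C(G)$ meets every nonmeager $G_\delta$-subset of $P_C$ whenever $C$ is at most countable. In particular, $G$ is dense in $P$.

Disjoint families of open subsets of $P$ are at most countable. Taking a maximal disjoint family of basic open subsets of an open set $O\subset P$, we see that $O$ has a dense subset of the form $\pi_C^{-1}(O')$, where $C$ is at most countable and $O'$ is open in $P_C$.

If $0\in\cl O$, then $0\in\cl{O'}$, so $(C,O',P_C)=(C_\al,O_\al,Y_\al)$ for some $\al$. The null sequence $(e_{\al n})_{n\ge1}$ then lies in $O\cap G$. Thus, $G$ is $\varkappa$-Fr\'echet--Urysohn.

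Let $O_0\subset P$ be nonempty and open, and let $O_k\subset P$, $k\ge1$, be dense and open. Choose the corresponding sets $O_k'$ with a common $C$. Then $\bigcap_{k\ge0}O_k'$ is a nonmeager $G_\delta$-set, so $G$ meets $\bigcap_{k\ge0}O_k$. Since $G$ is dense in $P$, it is Baire.
\end{proof}

This proves (i). By Theorem~\ref{th:span}, the dense subspace $\spn G$ of $V$ is barrelled, and hence $V$ is barrelled. In view of Claim~2, $V$ is a Montel space.

\smallskip\noindent
{\bf Claim 4.} {\it If $F\subset\cont$ is finite and $x\in V\setminus V_F$, then there is an $s\in S$ such that $f_s(x)\ne0$ and $f_s$ vanishes on $V_F$.}

\begin{proof}[Proof of Claim 4]
Take $\al\notin F$ and $n$ with $x_\al(n)\ne0$, and let $F'=F\cup\supp x$. Choose $j\in\bigcap_{\beta\in F'}J_\beta$ so large that $j\ge n$, the sequences $r_\beta|j$ for $\beta\in F'$ are distinct, and $y_{\al n}|S_j=t_{\al n}|S_j$. Put $s=(r_\al|j,n)$. By condition (c), $y_{\al n}(s)=1$, and $y_{\beta m}(s)=0$ for all other pairs $(\beta,m)\in F'\times\om$. Thus, $f_s(v)=v_\al(n)$ for all $v\in V_{F'}$.
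\end{proof}

To prove (ii), suppose that $W$ is an infinite-dimensional sequentially Ascoli or Baire linear subspace of $V$. Let $p_0,p_1,\dots$ be all the nonzero functionals $f_s|W$ with $s\in S$. By Claim~4 with $F=\es$, they separate the points of $W$.

We show that there is a compact set $K\subset W$ on which no $p_k$ vanishes identically. If $W$ is Baire, a single point outside $\bigcup_k\ker p_k$ will do. Let $W$ be sequentially Ascoli, and suppose that there is no such $K$. Then the products $h_k=p_0p_1\cdots p_k$ are eventually zero on each compact set, so they are equicontinuous. Hence $|h_k|\le1$ for all $k$ on a basic neighborhood $U$ of zero in $W$, and $U+N=U$ for some subspace $N$ of finite codimension. Given $k$, choose $x\in U$ with $h_k(x)\ne0$. For $y\in N$, the polynomial
\[
t\mapsto h_k(x+ty)=\prod_{i\le k}\bigl(p_i(x)+tp_i(y)\bigr)
\]
is nonzero and bounded, so $p_i(y)=0$ for $i\le k$. As $k$ is arbitrary, $N=\{0\}$. This is impossible, since $W$ is infinite-dimensional.

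By Claim~2, $K\subset V_F$ for some finite $F$. If there were an $x\in W\setminus V_F$, then Claim~4 would give a $p_k$ vanishing on $K$. Therefore, $W$ is a subspace of the Hilbert space $V_F$ with its weak topology, contrary to Theorem~\ref{th:norm}(i).
\end{proof}

By (ii), this quasi-complete space contains no copy of $\R^\om$. So completeness cannot be replaced by quasi-completeness in Corollary~\ref{cor:complete}. The group $G$ is not locally finite-dimensional by Remark~\ref{r:lfd}, so Theorem~\ref{th:transfer} has no analogue for the $\varkappa$-Fr\'echet--Urysohn or Baire property.

For the Baire property, the analogue also fails in complete LCS.

\begin{example}
By recursion on $\al<\om_1$, choose free abelian groups $G_\al$ and epimorphisms $G_\al\to\varprojlim_{\beta<\al}G_\beta$ with nontrivial kernels. Give $V_\al=G_\al\otimes\R$ the finest locally convex topology. Then $V=\varprojlim V_\al$ is a complete LCS, and it contains the inverse limit $G$ of the discrete groups $G_\al$.

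Every thread defined on a countable initial segment of $\om_1$ extends to an element of $G$. Hence $G$ is nondiscrete, and every decreasing sequence of nonempty basic open subsets of $G$ has nonempty intersection. So $G$ is Baire. Its $G_\delta$-sets are open, so $G$ is not first-countable and cannot be locally finite-dimensional.

Let $W$ be a Baire linear subspace of $V$, and fix a basis of $V_\al$. The vectors with at most $n$ nonzero coordinates form a closed subset of $V_\al$. For some $n$, its preimage has nonempty interior in $W$. As in the proof of Theorem~\ref{th:nonconvex}, the image of $W$ in $V_\al$ then has dimension at most $2n$. These finite dimensions are nondecreasing in $\al<\om_1$ and are therefore bounded. Thus, $W$ is finite-dimensional.
\end{example}

We do not know what happens in the corresponding $\varkappa$-Fr\'echet--Urysohn case.

\begin{question}
Suppose that a complete LCS has no infinite-dimensional $\varkappa$-Fr\'echet--Urysohn linear subspaces. Are all of its $\varkappa$-Fr\'echet--Urysohn subgroups locally finite-dimensional?
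\end{question}

\section{Subgroups of free topological vector spaces}\label{s:free}

By \cite[Theorems~7.6 and~7.8]{LRS}, the $\varkappa$-Fr\'echet--Urysohn subgroups of $L(X)$ and of $V(X)$ are locally finite-dimensional. The topologies lying between these two can behave differently.

\begin{theorem}\label{th:free}
For a space $X$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] every functionally bounded subset of $X$ is finite;
\item[\rm(ii)] for every vector topology $\tau$ finer than that of $L_p(X)$, all $\varkappa$-Fr\'echet--Urysohn subgroups of $(E(X),\tau)$ are locally finite-dimensional;
\item[\rm(iii)] the same holds for every vector topology $\tau$ between those of $L_p(X)$ and $V(X)$;
\item[\rm(iv)] for every vector topology $\tau$ between those of $L(X)$ and $V(X)$, all normable linear subspaces of $(E(X),\tau)$ are finite-dimensional.
\end{enumerate}
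\end{theorem}

\begin{proof}
Assume (i), and let $G$ be a $\varkappa$-Fr\'echet--Urysohn subgroup as in (ii). A convergent sequence in $G$ is bounded in $L_p(X)$, so it lies in some $E_n(X)$ by Proposition~\ref{p:free}(iv). By Propositions~\ref{p:free}(ii) and~\ref{p:absorb}, some $G\cap E_n(X)$ is a neighborhood of zero in $G$. Now Proposition~\ref{p:free}(iii) gives (ii). Clearly, (ii) implies (iii), and (iii) implies (iv).

Suppose that $X$ has an infinite functionally bounded subset $A$; we show that (iv) fails. Choose points $a_n\in A$, $n\in\om$, with pairwise disjoint open neighborhoods $O_n$. Take continuous functions $u_n\colon X\to[0,1]$ such that $u_n(a_n)=1$ and $u_n=0$ outside $O_n$. Partition $\om$ into sets $I_k$, $k\ge1$, with $|I_k|=k$. Let $Y$ be the space of finitely supported real sequences with the topology of the quasi-norm
\[
\|y\|=\sum_{k\ge1}\Bigl(\sum_{n\in I_k}|y(n)|^{1/2}\Bigr)^2 .
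\]
For $n\in I_k$, put $y_n=e_n/k$, where $e_n$ is the $n$th unit vector. Then $\|y_n\|=1/k$, so $y_n\to0$. At each $x\in X$, at most one term of the series $\sum_nu_n(x)y_n$ is nonzero. Hence the series converges uniformly and defines a continuous map $X\to Y$. Its linear extension $T\colon V(X)\to Y$ is continuous, and $Ta_n=y_n$.

Let $\tau$ be the coarsest vector topology that is finer than the topology of $L(X)$ and makes $T$ continuous. It lies between the topologies of $L(X)$ and $V(X)$. Put $w_k=\frac1k\sum_{n\in I_k}a_n$. Then $Tw_k=k^{-2}\sum_{n\in I_k}e_n$, and therefore
\[
\Bigl\|T\sum_kt_kw_k\Bigr\|=\sum_k|t_k|
\]
for every finite linear combination of the $w_k$. On the other hand, each continuous seminorm $p$ on $L(X)$ is bounded on $A$, so
\[
p\Bigl(\sum_kt_kw_k\Bigr)\le\sup_{a\in A}p(a)\cdot\sum_k|t_k|.
\]
Thus, on the infinite-dimensional subspace $\spn\{w_k:k\ge1\}$, the topology $\tau$ is generated by the norm $\sum_k|t_k|$.
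\end{proof}

\end{document}
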